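\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title[Generators of symmetric primes]{Symmetric primes, Vandermonde determinants and their odd powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A symmetric prime is an ideal of the polynomial ring in infinitely many variables that is stable under permutations and prime among such ideals. Nagpal and Snowden classified these ideals, which need not be radical, and gave generators up to an equivariant radical. We determine actual generators for all symmetric primes without finite parts: they are alternating polynomials in an explicitly bounded number of variables. When the weights are equal and the values are unconstrained, the orbit of a single polynomial suffices, namely an odd power of a Vandermonde determinant. In any finite number of variables this ideal is Cohen--Macaulay, and we compute all its graded Betti numbers from a de Rham complex.
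\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be a field and let $R=\K[X_1,X_2,\ldots]$. The infinite symmetric group acts on $R$ by permuting the variables, and every ideal stable under this action is generated by finitely many orbits (see \cite{cohen,AH}). We are concerned here with the ideals that play the role of prime ideals in this theory. Over $\C$, they were classified by Nagpal and Snowden \cite{NS}. Such a \emph{symmetric prime} describes points whose coordinates take $r$ values, each value being used a prescribed, possibly infinite, number of times. The values range over a variety, and each carries a \emph{weight} that measures an infinitesimal thickening.

The classification does not provide generators. Nagpal and Snowden construct polynomials that generate a given prime up to an equivariant radical \cite[\S 7]{NS}. They ask whether the known results on ideals of subspace arrangements can be adapted to the weighted ideals, and whether free resolutions of symmetric primes can be described \cite[\S 1.8]{NS}. Suppose that $r$ unconstrained values may be used infinitely often. Then two cases were understood. If all weights are $1$, a theorem of Kleitman and Lov\'asz \cite{lovasz} says that the Vandermonde determinants in $r+1$ variables generate the ideal. They form a universal Gr\"obner basis \cite{deloera}, and the Eagon--Northcott complex gives a resolution (see \cite{FS,WY}). If there is a single value, of weight $e$, then the polynomials $(X_i-X_j)^{2e-1}$ generate the ideal \cite[\S 4]{NS}.

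We solve the problem of generators for every symmetric prime in which all values may be used infinitely often, with arbitrary weights and an arbitrary variety of values. If $N$ is the sum of the weights, such an ideal is generated by alternating polynomials in at most $N+1$ variables. These are obtained from $N$ elimination problems that do not depend on the number of variables, see Section~\ref{sec:alt}. For $r$ unconstrained values of the same weight $e$ we obtain a closed form that contains both cases above: the ideal is generated by the $(2e-1)$-st powers of the Vandermonde determinants in $r+1$ variables, see Section~\ref{sec:odd}. Primes with finite parts are not treated.

The proof of the closed form produces a free resolution, from which we read off all graded Betti numbers, as representations of the symmetric group, see Section~\ref{ssec:betti}. Combining the two results, we get closed formulas for all weights at most $2$, see Section~\ref{ssec:two}. We also explain why odd powers generate symmetric primes while even powers do not, see Section~\ref{ssec:parity}. For $r=1$ this phenomenon was found in \cite[\S 1.4]{NS}, where a conceptual explanation is asked for (see also \cite{jun}).

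The material is arranged in four further parts and a conclusion. Section~\ref{sec:prelim} fixes the notation and attaches a symmetric ideal to a monic polynomial. Section~\ref{sec:alt} finds the generators of this ideal, Section~\ref{sec:odd} deals with equal weights, and Section~\ref{sec:appl} contains the applications.

\section{Notation and preliminary definitions}\label{sec:prelim}

\subsection*{Symmetric and alternating polynomials}

We write $[n]=\{1,\ldots,n\}$ and $R_n=\K[X_1,\ldots,X_n]$, and we denote the symmetric group of $[n]$ by $\Sy_n$. For a finite set $S$ of indices, let $X_S=(X_i)_{i\in S}$ and
\[
\Delta(S)=\prod_{i,j\in S,\ i<j}(X_j-X_i),\qquad g_S(u)=\prod_{i\in S}(u-X_i).
\]
Let $\Lambda_S$ be the ring of symmetric polynomials in $X_S$. The elements of $\Delta(S)\Lambda_S$ are the \emph{alternating} polynomials in $X_S$. We abbreviate $\Delta_k=\Delta([k])$ and $\Lambda_k=\Lambda_{[k]}$.

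Any $\phi\in\Lambda_k$ is a polynomial in the coefficients of $g_{[k]}$. If $p$ is a monic polynomial of degree $k$ over a commutative $\K$-algebra, we write $\phi(p)$ for the result of replacing these coefficients by those of $p$.

\subsection*{Symmetric primes}

An ideal of $R$ is \emph{symmetric} if it is stable under all permutations of the variables. We write $\langle f_1,\ldots,f_m\rangle$ for the smallest symmetric ideal containing $f_1,\ldots,f_m$.

\begin{definition}
A proper symmetric ideal $\mathfrak p$ is a \emph{symmetric prime} if, for symmetric ideals $\mathfrak a$ and $\mathfrak b$, the inclusion $\mathfrak a\mathfrak b\subset\mathfrak p$ implies $\mathfrak a\subset\mathfrak p$ or $\mathfrak b\subset\mathfrak p$.
\end{definition}

Let $U^r\subset\K^r$ be the set of points with pairwise distinct coordinates.

\begin{definition}\label{def:P}
Let $\lambda=(\lambda_1,\ldots,\lambda_r)$ have entries in $\{1,2,\ldots,\infty\}$, at least one of them infinite. Let $\be=(e_1,\ldots,e_r)$ be positive integers, with $e_\alpha=1$ if $\lambda_\alpha$ is finite, and let $Z\subset U^r$ be non-empty. A polynomial $f\in R_n$ belongs to the symmetric ideal $\fP(\lambda,\be;Z)$ if
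\[
f\in\bigl((X_i-z_{\kappa(i)})^{e_{\kappa(i)}}:\ i\in[n]\bigr)
\]
for every $z\in Z$ and every map $\kappa\colon[n]\to[r]$ that takes each value $\alpha$ at most $\lambda_\alpha$ times.
\end{definition}

For $\K=\C$, the non-zero symmetric primes are exactly the ideals $\fP(\lambda,\be;Z)$ with $Z$ closed and irreducible in $U^r$. The radical of such a prime is $\fP(\lambda,(1,\ldots,1);Z)$, and it determines $\lambda$ up to order \cite[\S\S 1.2--1.4]{NS}. Our proofs use these facts only in Section~\ref{ssec:parity}.

We say that the ideal has \emph{no finite part} if $\lambda=(\infty,\ldots,\infty)$. We then denote it by $\fP(\be;Z)$, or by $\fP(\be)$ if $Z=U^r$.

\subsection*{Monic polynomials and their divisors}

Let $A$ be a non-zero commutative $\K$-algebra and let $q\in A[u]$ be monic of degree $N\geq1$. The algebra $A[X_1,\ldots,X_n]/(q(X_1),\ldots,q(X_n))$ is a free $A$-module, with basis the monomials whose exponents are all smaller than $N$.

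\begin{definition}
We set
\[
\fP_n(q)=\ker\bigl(R_n\longrightarrow A[X_1,\ldots,X_n]/(q(X_1),\ldots,q(X_n))\bigr)
\]
and $\fP(q)=\bigcup_n\fP_n(q)$. This is a symmetric ideal, and $\fP(q)\cap R_n=\fP_n(q)$.
\end{definition}

\begin{proposition}\label{prop:q}
Let $A$ be the algebra of polynomial functions on $Z$, with coordinate functions $t_1,\ldots,t_r$, and let $q=\prod_\alpha(u-t_\alpha)^{e_\alpha}$. Then $\fP(\be;Z)=\fP(q)$.
\end{proposition}

\begin{proof}
Let $q_z$ be the specialization of $q$ at $z\in Z$. By the Chinese remainder theorem, the ideal $(q_z(X_1),\ldots,q_z(X_n))$ is the intersection, over all maps $\kappa$, of the ideals in Definition~\ref{def:P}. The remainder of $f$ modulo the $q_z(X_i)$ is the value at $z$ of its remainder modulo the $q(X_i)$. Finally, an element of $A$ is zero if and only if it vanishes at every $z\in Z$.
\end{proof}

The generators of $\fP(q)$ will come from the equations satisfied by the divisors of $q$.

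\begin{definition}\label{def:J}
For $k\geq1$, let $\rho_0,\ldots,\rho_{k-1}\in A\otimes\Lambda_k$ be the coefficients of the remainder of $q$ on division by $g_{[k]}$. We set
\[
A_k=(A\otimes\Lambda_k)/(\rho_0,\ldots,\rho_{k-1}),\qquad J_k(q)=\ker(\Lambda_k\longrightarrow A_k).
\]
For $|S|=k$, the copy of $J_k(q)$ in $\Lambda_S$ is denoted by $J_S(q)$.
\end{definition}

The image $p_k$ of $g_{[k]}$ in $A_k[u]$ divides $q$, and $\phi\in J_k(q)$ if and only if $\phi(p_k)=0$. For $k>N$ the remainder is $q$ itself, so that $J_k(q)=\Lambda_k$. For $k=N$ we have $A_N=A$ and $J_N(q)=\{\phi:\phi(q)=0\}$.

\section{Alternating polynomials in symmetric primes}\label{sec:alt}

In this section $\K$ is an arbitrary field. Our aim is the following statement, which by Proposition~\ref{prop:q} covers all symmetric primes without finite parts, with $N=e_1+\cdots+e_r$.

\begin{theorem}\label{thm:alt}
Let $q\in A[u]$ be monic of degree $N$. For every $n$, the ideal $\fP_n(q)$ is generated by the alternating polynomials
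\[
\Delta(S)\,\phi,\qquad S\subset[n],\quad 1\leq|S|\leq N+1,\quad \phi\in J_S(q).
\]
Moreover, the alternating polynomials in $X_1,\ldots,X_k$ that belong to $\fP(q)$ are exactly the elements of $\Delta_kJ_k(q)$.
\end{theorem}

\begin{example}
Let $\K=\C$, let $\be=(1,1)$, and let $Z\subset U^2$ be given by $z_1^2+z_2^2=1$. Then $J_1=0$ and $J_2=(X_1^2+X_2^2-1)$, so that
\[
\fP(\be;Z)=\langle\Delta_3,\ (X_1-X_2)(X_1^2+X_2^2-1)\rangle.
\]
In \cite[\S 1.2]{NS} this equality is stated up to radical.
\end{example}

We will split $R_n$ into summands, in a way that does not depend on $q$, and show that $\fP_n(q)$ respects the splitting. Fix a monomial order with $X_1<\cdots<X_n$. For $S=\{i_1<\cdots<i_k\}$, the leading term of $\Delta(S)$ is $\prod_jX_{i_j}^{j-1}$. The Gr\"obner basis of \cite{deloera} rests on this observation, and the index set below is a variant of the staircase shuffles of \cite{HRS,RW}.

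\begin{definition}
Let $\cB_{n,k}$ be the set of pairs $(S,w)$, where $S=\{i_1<\cdots<i_k\}\subset[n]$ has $i_1=1$, and where $w\in\N^n$ satisfies
\[
w_{i_j}\leq k-j\quad\text{for }j\in[k],\qquad w_i<|S\cap[i]|\quad\text{for }i\notin S.
\]
\end{definition}

\begin{proposition}\label{prop:basis}
We have
\[
R_n=\bigoplus_{k=1}^n\ \bigoplus_{(S,w)\in\cB_{n,k}}X^w\Delta(S)\,\Lambda_S.
\]
For fixed $k$, the leading monomials of the polynomials $X^w\Delta(S)$ with $(S,w)\in\cB_{n,k}$ are pairwise distinct, and all their exponents are smaller than $k$.
\end{proposition}

\begin{proof}
Given $a\in\N^n$, we build a set $S(a)$ by running through $i=1,\ldots,n$ and selecting $i$ whenever $a_i$ is at least the number of indices already selected. The index $1$ is always selected. We have $S(a)=\{i_1<\cdots<i_k\}=S$ if and only if
\[
a_{i_j}\geq j-1\quad\text{for }j\in[k],\qquad a_i<|S\cap[i]|\quad\text{for }i\notin S.
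\]
Hence every monomial is the leading monomial of exactly one polynomial $X^v\Delta(S)$ with $1\in S$ and $v_i<|S\cap[i]|$ for all $i\notin S$. These polynomials therefore form a basis of $R_n$, that is,
\begin{equation}\label{eq:cells}
R_n=\bigoplus_{S\ni1}\ \bigoplus_vX^v\Delta(S)\,\K[X_S],
\end{equation}
where $v$ now vanishes on $S$ and satisfies $v_i<|S\cap[i]|$ outside $S$. By Artin's theorem, $\K[X_S]$ is a free $\Lambda_S$-module with basis the monomials $\prod_jX_{i_j}^{c_j}$, $0\leq c_j\leq k-j$. This gives the decomposition.

We have just seen that the leading monomials are distinct. For $(S,w)\in\cB_{n,k}$, the exponent of $X_{i_j}$ in the leading monomial is $w_{i_j}+j-1\leq k-1$, and the exponent of $X_i$ for $i\notin S$ is $w_i<k$.
\end{proof}

Next we look at these summands modulo a monic polynomial.

\begin{proposition}\label{prop:cramer}
Let $A'$ be a commutative $\K$-algebra, let $p\in A'[u]$ be monic of degree $k$, and let $E=A'[X_1,\ldots,X_n]/(p(X_1),\ldots,p(X_n))$. The following hold in $E$.
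\begin{enumerate}
\item[i)] For every non-empty $S\subset[n]$, the element $\Delta(S)$ annihilates the coefficients of the remainder of $p$ on division by $g_S$.
\item[ii)] If $|S|>k$, then $\Delta(S)=0$.
\item[iii)] If $|S|=k$ and $\phi\in\Lambda_S$, then $\Delta(S)\,\phi=\phi(p)\,\Delta(S)$.
\item[iv)] The elements $X^w\Delta(S)$, $(S,w)\in\cB_{n,k}$, are linearly independent over $A'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\rho$ be the remainder in i). It has degree less than $|S|$, and $\rho(X_i)=p(X_i)=0$ in $E$ for all $i\in S$. Thus the Vandermonde matrix of $X_S$ annihilates the vector of coefficients of $\rho$, and i) follows on multiplying by the adjugate matrix.

If $|S|>k$, then $\rho=p$ has a coefficient equal to $1$, which gives ii). If $|S|=k$, then $\rho=p-g_S$. The difference $\phi(p)-\phi(g_S)$ lies in the ideal generated by the coefficients of $\rho$, which gives iii).

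For iv), note that reduction modulo the $p(X_i)$ replaces a monomial by a combination of smaller ones. By Proposition~\ref{prop:basis}, the leading monomial of $X^w\Delta(S)$ is already reduced. The remainders of our polynomials therefore have pairwise distinct leading monomials, each with coefficient $1$.
\end{proof}

Theorem~\ref{thm:alt} is a consequence of the following more precise result. Indeed, if $|S|>N+1$, then $\Delta(S)$ is a multiple of some $\Delta(S')$ with $|S'|=N+1$, and $J_{S'}(q)$ contains $1$. The last assertion of the theorem concerns the summand indexed by $([k],0)\in\cB_{k,k}$.

\begin{proposition}\label{prop:split}
For every non-empty $S\subset[n]$ we have $\Delta(S)J_S(q)\subset\fP_n(q)$, and
\[
\fP_n(q)=\bigoplus_{k=1}^n\ \bigoplus_{(S,w)\in\cB_{n,k}}X^w\Delta(S)\,J_S(q).
\]
\end{proposition}

\begin{proof}
By Definition~\ref{def:J}, an element $\phi\in J_S(q)$ lies in the ideal generated by the coefficients of the remainder of $q$ on division by $g_S$. Part i) of Proposition~\ref{prop:cramer}, applied to $q$, shows that $\Delta(S)\phi\in\fP_n(q)$.

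Conversely, let $f\in\fP_n(q)$ and write $f=\sum X^w\Delta(S)\,\phi_{S,w}$ with $\phi_{S,w}\in\Lambda_S$, as in Proposition~\ref{prop:basis}. Suppose that some $\phi_{S,w}$ is not in $J_S(q)$, and let $k$ be the smallest size of a set $S$ for which this happens. The terms with $|S|<k$ lie in $\fP_n(q)$, so we may subtract them from $f$.

Now consider the divisor $p_k\in A_k[u]$ of $q$. Since $p_k$ divides $q$, the image of $f$ in $A_k[X_1,\ldots,X_n]/(p_k(X_1),\ldots,p_k(X_n))$ is zero. By ii) and iii) of Proposition~\ref{prop:cramer}, this image equals
\[
\sum_{(S,w)\in\cB_{n,k}}\phi_{S,w}(p_k)\,X^w\Delta(S).
\]
By iv), all the coefficients $\phi_{S,w}(p_k)$ vanish. This means that $\phi_{S,w}\in J_S(q)$ whenever $|S|=k$, a contradiction.
\end{proof}

The same splitting gives Gr\"obner bases and Hilbert series. Put $\nu_j=1+z+\cdots+z^{j-1}$, and let $h_m$ be the complete homogeneous symmetric polynomial of degree $m$.

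\begin{corollary}
For $S\subset[n]$ with $1\leq|S|\leq N+1$, let $G_S$ be a Gr\"obner basis of $J_S(q)\K[X_S]$. Then the polynomials $\Delta(S)f$, $f\in G_S$, form a Gr\"obner basis of $\fP_n(q)$. If the ideals $J_k(q)$ are homogeneous and $H_k$ is the Hilbert series of $\Lambda_k/J_k(q)$, then the Hilbert series of $R_n/\fP_n(q)$ is
\[
\sum_{k=1}^{\min(n,N)}z^{\binom k2}\,\nu_1\cdots\nu_k\;h_{n-k}(\nu_1,\ldots,\nu_k)\,H_k.
\]
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:split}, the ideal $\fP_n(q)$ is obtained from \eqref{eq:cells} by replacing $\K[X_S]$ with $J_S(q)\K[X_S]$. Non-zero elements of different summands of \eqref{eq:cells} have different leading monomials. Hence the leading monomial of an element of $\fP_n(q)$ is that of one of its components, and the first claim follows. For the second, we count $\cB_{n,k}$ by degree. The index $i_j$ contributes $\nu_{k-j+1}$, and an index $i\notin S$ with $|S\cap[i]|=j$ contributes $\nu_j$.
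\end{proof}

\begin{remark}\label{rem:crl}
Let $\K=\C$ and $Z=U^r$. Then $J_N$ is the ideal of the \emph{coincident root locus}, formed by the polynomials $\prod_\alpha(u-z_\alpha)^{e_\alpha}$. By Theorem~\ref{thm:alt}, generators of $\fP(\be)\cap R_N$ yield generators of $J_N$: multiply them by the Artin monomials, antisymmetrize, and divide by $\Delta_N$. A closed formula for all $\be$ would thus give the equations of all coincident root loci, a classical problem which is largely open. For equal weights, the homogeneous ideal of this locus was determined by Raicu, Sam, Weyman and Yang \cite{RSWY}.
\end{remark}

\section{Odd powers of Vandermonde determinants}\label{sec:odd}

From now on $\K$ has characteristic $0$. We fix $r,e\geq1$ and $n>r$, and we write $\fP_n=\fP(e,\ldots,e)\cap R_n$, where the weight $e$ is repeated $r$ times. By Proposition~\ref{prop:q}, we have $\fP_n=\fP_n(q)$ for $q=\prod_{\alpha=1}^r(u-t_\alpha)^e$ over $A=\K[t_1,\ldots,t_r]$.

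\begin{theorem}\label{thm:odd}
The ideal $\fP_n$ is generated by the polynomials $\Delta(S)^{2e-1}$ with $S\subset[n]$ and $|S|=r+1$. In particular,
\[
\fP(e,\ldots,e)=\langle\Delta_{r+1}^{2e-1}\rangle.
\]
The ring $R_n/\fP_n$ is Cohen--Macaulay of dimension $r$.
\end{theorem}

\begin{example}
For two values of weight $2$, it is shown in \cite[\S 1.6]{NS} that three orbits generate $\fP(2,2)$ up to the equivariant radical. By Theorem~\ref{thm:odd}, one of them, the orbit of $\Delta_3^3$, already generates the ideal itself.
\end{example}

We will construct a free resolution of $R_n/\fP_n$ by computing the cohomology of a double complex in two ways. This method is familiar from the Eagon--Northcott complex and the geometric technique (see \cite{weyman}, and \cite[\S 2.2]{RSWY}). Here we apply it with de Rham complexes in place of sheaf cohomology. Give $X_i$, $u$ and $du$ degree $1$, and set
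\[
I_k=\{k(e-1)+1,\ldots,ke-1\},
\]
an interval of $k-1$ integers.

\begin{definition}
For $S\subset[n]$, let $C_S$ be the complex of $R_n$-modules
\[
g_S^{\,e}\,R_n[u]\xrightarrow{\ d\ }g_S^{\,e-1}R_n[u]\,du,
\]
in cohomological degrees $0$ and $1$, where $d$ is differentiation with respect to $u$ and $g_\emptyset=1$. We set $M_S=H^1(C_S)$. For $S'\subset S$, the inclusion $C_S\subset C_{S'}$ induces a map $M_S\to M_{S'}$.
\end{definition}

\begin{remark}
The forms in $M_S$ can be integrated between the points $X_i$, $i\in S$. Such integrals occur in the work of Felder and Veselov on quasi-invariants \cite{FV}, and their determinant is computed by a formula of Varchenko \cite{varchenko}. We will not need this formula, since a degree count suffices.
\end{remark}

\begin{proposition}\label{prop:M}
The complex $C_\emptyset$ is homotopy equivalent to $R_n$, placed in degree $0$. If $|S|=k\geq1$, then $C_S$ is homotopy equivalent to $M_S$, placed in degree $1$, and $M_S$ is free with one generator in each degree $a\in I_k$.
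\end{proposition}

\begin{proof}
The first claim holds because the characteristic is $0$. For the second, write $g=g_S$. For $j\geq0$ we have
\[
d(u^jg^e)=(ju^{j-1}g+eu^jg')\,g^{e-1}du.
\]
The factor in parentheses has degree $j+k-1$ in $u$, and its leading coefficient is the non-zero scalar $j+ek$. Hence these forms, together with the forms $u^bg^{e-1}du$ for $0\leq b\leq k-2$, are a basis of $g^{e-1}R_n[u]\,du$. The form $u^bg^{e-1}du$ has degree $b+k(e-1)+1$.
\end{proof}

Let $\varepsilon_1,\ldots,\varepsilon_n$ be the standard basis of $\K^n$. For $S=\{i_1<\cdots<i_k\}$, let $\varepsilon_S=\varepsilon_{i_1}\wedge\cdots\wedge\varepsilon_{i_k}$, of degree $0$, and let
\begin{equation}\label{eq:koszul}
\partial\varepsilon_S=\sum_{j=1}^k(-1)^{j-1}\varepsilon_{S\setminus\{i_j\}}.
\end{equation}
For $j\geq1$ we define the graded free $R_n$-module
\[
F_j=\bigoplus_{S\subset[n],\ |S|=r+j}\bigl(\Wedge^rM_S\bigr)\,\varepsilon_S.
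\]
Formula \eqref{eq:koszul}, combined with the maps $M_S\to M_{S\setminus\{i\}}$, gives differentials $F_j\to F_{j-1}$ for $j\geq2$.

Theorem~\ref{thm:odd} follows from the next result. Indeed, the zero set of the $\Delta(S)^{2e-1}$ consists of the points with at most $r$ distinct coordinates. It has codimension $n-r$, which is the length of the resolution.

\begin{proposition}\label{prop:res}
There is an $\Sy_n$-equivariant graded free resolution
\[
0\longrightarrow F_{n-r}\longrightarrow\cdots\longrightarrow F_1\xrightarrow{\ \delta\ }R_n\longrightarrow R_n/\fP_n\longrightarrow0.
\]
For $|S|=r+1$, the map $\delta$ sends the summand indexed by $S$ onto $\Delta(S)^{2e-1}R_n$.
\end{proposition}

\begin{proof}
Let $B=R_n[t_1,\ldots,t_r]$. Consider the tensor power $C_S^{\otimes r}$ over $R_n$, with $u$ renamed $t_\alpha$ in the $\alpha$-th factor. It is the subcomplex
\[
C_S^{\otimes r}=\bigoplus_{W\subset[r]}\Bigl(\prod_{i\in S}\gamma_{W,i}\Bigr)B\,dt_W,
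\qquad
\gamma_{W,i}=\prod_{\alpha\notin W}(t_\alpha-X_i)^e\prod_{\alpha\in W}(t_\alpha-X_i)^{e-1},
\]
of the de Rham complex of $B$ over $R_n$. Here $dt_W$ is the wedge product of the $dt_\alpha$ with $\alpha\in W$. The group $\Sy_r$ acts by permuting the $t_\alpha$, and we let $D_S$ be the subcomplex of invariants. Taking invariants is exact in characteristic $0$.

The inclusions $D_S\subset D_{S\setminus\{i\}}$ and formula \eqref{eq:koszul} make $\bigoplus_{S\subset[n]}D_S\,\varepsilon_S$ a bounded double complex. Let $T$ be its total complex, in which $D_S^m\varepsilon_S$ has cohomological degree $m-|S|$. All maps below are $R_n$-linear, homogeneous and $\Sy_n$-equivariant.

We first take cohomology with respect to $\partial$. Before passing to invariants, the part of the double complex involving a fixed $dt_W$ is the Koszul complex of $B$ on $\gamma_{W,1},\ldots,\gamma_{W,n}$. Up to sign, $\gamma_{W,i}$ is a monic polynomial in $X_i$ with coefficients in $\K[t_1,\ldots,t_r]$. So this Koszul complex is exact, except possibly at $S=\emptyset$. It follows that $T$ is quasi-isomorphic to the complex
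\[
Q=D_\emptyset\Big/\sum_{i=1}^nD_{\{i\}},
\]
which is concentrated in non-negative degrees. Since $\gamma_{\emptyset,i}=\pm q(X_i)$, the module $Q^0$ is contained in $B/(q(X_1),\ldots,q(X_n))$. Proposition~\ref{prop:M} shows that the cohomology of $D_\emptyset$ is $R_n$, in degree $0$. We conclude that
\begin{equation}\label{eq:first}
H^{-j}(T)=0\quad\text{for }j\geq1,\qquad \ker\bigl(H^0(D_\emptyset)\to H^0(T)\bigr)=\fP_n.
\end{equation}

We now take cohomology with respect to $d$. For $S\neq\emptyset$, Proposition~\ref{prop:M} shows that the only cohomology of $C_S^{\otimes r}$ is $M_S^{\otimes r}$, in the top degree $r$. As the $dt_\alpha$ anticommute, $\Sy_r$ acts on $M_S^{\otimes r}$ by permuting the factors and multiplying by the sign. Projection onto the top cohomology is therefore a quasi-isomorphism from $D_S$ to $\Wedge^rM_S$, placed in degree $r$, and it is compatible with the inclusions. Moreover $\Wedge^rM_S=0$ for $1\leq|S|\leq r$, because $M_S$ has rank $|S|-1$. Hence $T/D_\emptyset$ is quasi-isomorphic to the complex
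\[
0\longrightarrow F_{n-r}\longrightarrow\cdots\longrightarrow F_1\longrightarrow0,
\]
with $F_j$ in degree $-j$.

Consider the long exact sequence of $0\to D_\emptyset\to T\to T/D_\emptyset\to0$. By \eqref{eq:first}, it shows that the complex above is exact at $F_j$ for all $j\geq2$. It also shows that the connecting map
\[
\coker(F_2\to F_1)=H^{-1}(T/D_\emptyset)\longrightarrow H^0(D_\emptyset)=R_n
\]
is injective, with image $\fP_n$. This defines $\delta$ and gives the resolution.

It remains to identify $\delta$. Assume first that $n=r+1$. Then $F_2=0$, and $\fP_{r+1}\simeq F_1$ is generated by one homogeneous element, of degree
\[
\sum_{a\in I_{r+1}}a=(2e-1)\binom{r+1}2=\deg\Delta_{r+1}^{2e-1}.
\]
Every map $\kappa\colon[r+1]\to[r]$ takes the same value at two indices $i\neq j$, and by the binomial formula
\[
(X_i-X_j)^{2e-1}\in\bigl((X_i-z)^e,(X_j-z)^e\bigr)\qquad\text{for all }z\in\K.
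\]
Thus $\Delta_{r+1}^{2e-1}$ lies in $\fP_{r+1}$. Having the same degree as the generator, it is itself a generator.

For general $n$, fix $S$ with $|S|=r+1$. The terms indexed by the subsets of $S$ form a subcomplex of $T$. It is obtained from the complex for the ring $\K[X_S]$ by extending scalars to $R_n$. By naturality of the connecting map, $\delta$ sends the summand indexed by $S$ onto $\Delta(S)^{2e-1}R_n$.
\end{proof}

We can now state the weighted form of the Kleitman--Lov\'asz theorem as a primary decomposition.

\begin{corollary}
We have
\[
\bigl(\Delta(S)^{2e-1}:\ |S|=r+1\bigr)=\bigcap_\pi\bigl((X_i-X_j)^{2e-1}:\ i,j\text{ in the same block of }\pi\bigr)
\]
in $R_n$, where $\pi$ runs through the partitions of $[n]$ into $r$ blocks.
\end{corollary}

\begin{proof}
Let $\mathfrak q_\pi$ be the ideal indexed by $\pi$. Its radical $\mathfrak p_\pi$ is generated by linear forms, and $\mathfrak q_\pi$ is generated by polynomials in these forms, so it is $\mathfrak p_\pi$-primary. By Theorem~\ref{thm:odd}, the left-hand side $\fP_n$ is unmixed, and its minimal primes are the $\mathfrak p_\pi$. It is thus enough to compare $\fP_n$ and $\mathfrak q_\pi$ after localizing at $\mathfrak p_\pi$. Clearly $\fP_n\subset\mathfrak q_\pi$. Conversely, let $i\neq j$ lie in one block, and form $S$ by adding one element of each other block. Then $\Delta(S)$ is the product of $X_i-X_j$ and a unit of the local ring.
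\end{proof}

\begin{remark}
The assumption on the characteristic cannot be dropped. In characteristic $2$, for $r=1$ and $e=2$, the ideal $\fP_2$ contains $(X_1-X_2)^2$.
\end{remark}

\section{Applications}\label{sec:appl}

\subsection{Betti numbers}\label{ssec:betti}

The resolution of Proposition~\ref{prop:res} need not be minimal, but its cancellations can be determined completely. Let $V\subset\K^n$ be the hyperplane of vectors with coordinate sum $0$. Its exterior powers are the Specht modules of hook shape.

\begin{definition}
For $k>r$ and $m\in\N$, consider the subsets $L\subset I_k$ with $r$ elements and with sum $m$. Let $a_{k,m}$ be the number of those that are not contained in $I_{k-1}$, and let $b_{k,m}$ be the number of those that are not contained in $I_{k+1}$.
\end{definition}

\begin{theorem}\label{thm:betti}
Let $1\leq j\leq n-r$ and $k=r+j$. As representations of $\Sy_n$,
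\[
\Tor_j^{R_n}(R_n/\fP_n,\K)_m\simeq\bigl(\Wedge^{k-1}V\bigr)^{\oplus a_{k,m}}\oplus\bigl(\Wedge^{k}V\bigr)^{\oplus b_{k,m}}.
\]
In particular,
\[
\beta_{j,m}(R_n/\fP_n)=a_{k,m}\binom{n-1}{k-1}+b_{k,m}\binom{n-1}{k},
\]
and the Castelnuovo--Mumford regularity of $R_n/\fP_n$ is $n(re-1)-\binom r2$.
\end{theorem}

\begin{proof}
We set all the $X_i$ equal to $0$ in Proposition~\ref{prop:res}. The map $\delta$ becomes zero. For $|S|=k$, the module $M_S$ becomes
\[
u^{k(e-1)}\K[u]\,du\big/d\bigl(u^{ke}\K[u]\bigr),
\]
with basis the classes of $u^{a-1}du$ for $a\in I_k$. The map to $M_{S\setminus\{i\}}\otimes\K$ sends such a class to the class of the same form if $a\in I_{k-1}$, and to $0$ otherwise.

Consequently, the complex $(F_j\otimes\K)_{j\geq1}$ is a direct sum of complexes $F^L$, indexed by the sets $L$ of $r$ integers. The complex $F^L$ lies in the internal degree given by the sum of $L$. Its term in homological degree $k-r$ is $\Wedge^k\K^n$ if $L\subset I_k$, and $0$ otherwise. Between two non-zero terms, the differential is \eqref{eq:koszul}.

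The full complex $(\Wedge^\bullet\K^n,\partial)$ is exact. The cycles in $\Wedge^k\K^n$ form the subspace $\Wedge^kV$, and the quotient is isomorphic to $\Wedge^{k-1}V$. Let $L\subset I_k$. The quotient contributes to the homology of $F^L$ exactly when the outgoing differential is missing, that is, when $L\not\subset I_{k-1}$. The subspace contributes exactly when the incoming differential is missing, that is, when $L\not\subset I_{k+1}$. This proves the formula.

The $r$ largest elements of $I_k$ have sum $m=rke-\binom{r+1}2$, and they do not all lie in $I_{k-1}$. So the largest value of $m-j$ in homological degree $j$ is $k(re-1)-\binom r2$. It is maximal for $k=n$.
\end{proof}

\begin{example}
Let $r=e=2$ and $n=5$. Then $I_3=\{4,5\}$, $I_4=\{5,6,7\}$ and $I_5=\{6,7,8,9\}$. The only cancellation comes from $L=\{6,7\}$. The minimal resolution of the ideal generated by the ten polynomials $\Delta(S)^3$ has the terms
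\begin{gather*}
R_5(-9)^{10},\qquad R_5(-11)^5\oplus R_5(-12)^5\oplus R_5(-13)^4,\\
R_5(-14)\oplus R_5(-15)^2\oplus R_5(-16)\oplus R_5(-17).
\end{gather*}
\end{example}

\subsection{Weights one and two}\label{ssec:two}

Theorem~\ref{thm:alt} allows us to compare two primes by looking only at alternating polynomials. Together with Theorem~\ref{thm:odd}, this gives closed formulas for some unequal weights.

\begin{theorem}\label{thm:two}
Let $\be$ consist of $a$ weights equal to $2$ and $b$ weights equal to $1$. Then
\[
\fP(\be)=\langle\Delta_{a+b+1}^3,\ \Delta_{2a+b+1}\rangle.
\]
\end{theorem}

\begin{proof}
Let $r=a+b$ and $N=2a+b$. Let $\mathfrak Q=\fP(2,\ldots,2)$, with $r$ weights, so that $\mathfrak Q=\langle\Delta_{r+1}^3\rangle$ by Theorem~\ref{thm:odd}. We have $\mathfrak Q\subset\fP(\be)$ by Definition~\ref{def:P}. By Theorem~\ref{thm:alt}, it is enough to show that every alternating $f\in\fP(\be)$ in $X_1,\ldots,X_k$, with $k\leq N$, lies in $\mathfrak Q$.

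For $Y\subset[k]$, let $f^Y$ be the derivative of $f$ taken once with respect to each $X_i$, $i\in Y$. We must show that
\begin{equation}\label{eq:jet}
f^Y(t_{\kappa(1)},\ldots,t_{\kappa(k)})=0
\end{equation}
for all $Y\subset[k]$ and all $\kappa\colon[k]\to[r]$. For $2c+s=k$, put
\[
f_{c,s}=f^{\{2,4,\ldots,2c\}}(y_1,y_1,\ldots,y_c,y_c,z_1,\ldots,z_s).
\]
Suppose that two indices with the same image under $\kappa$ are both in $Y$, or both outside $Y$. Then \eqref{eq:jet} holds because $f$ is alternating. Otherwise, up to sign and renaming of variables, the left-hand side of \eqref{eq:jet} is a derivative with respect to the $z_i$ of some $f_{c,s}$ with $c+s\leq r$. So it suffices to prove that these $f_{c,s}$ vanish.

If $c\leq a$, then $f_{c,s}=0$ is one of the conditions defining $\fP(\be)$. If $c>a$, we start from $f_{a,k-2a}$, which vanishes because $k-a\leq r$. In general, $f_{c'+1,s'-2}$ is obtained from $f_{c',s'}$ by differentiating with respect to $z_2$ and then setting $z_1=z_2=y_{c'+1}$. Repeating this step $c-a$ times gives $f_{c,s}=0$.
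\end{proof}

\begin{remark}
The proof shows that $\fP(\be)\cap R_N=\mathfrak Q\cap R_N$. If $b\geq1$, all the exponents of $\Delta_{N+1}$ are smaller than $2r$, so $\Delta_{N+1}\notin\mathfrak Q$. The bound of $N+1$ variables in Theorem~\ref{thm:alt} is therefore attained.
\end{remark}

\subsection{Even and odd powers}\label{ssec:parity}

The ideal $\langle(X_1-X_2)^m\rangle$ is a symmetric prime exactly when $m$ is odd \cite[\S 1.4]{NS}, and Jun \cite{jun} gave a direct proof for even $m$. Theorem~\ref{thm:alt} shows that the reason is a sign: primes without finite parts are generated by alternating polynomials, whereas even powers are symmetric. The same argument works for every $r$.

\begin{theorem}
Let $\K=\C$ and $r,m\geq1$. The ideal $\langle\Delta_{r+1}^m\rangle$ is a symmetric prime if and only if $m$ is odd.
\end{theorem}

\begin{proof}
For odd $m$ this follows from Theorem~\ref{thm:odd} and the classification recalled in Section~\ref{sec:prelim}.

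Conversely, suppose that $\mathfrak a=\langle\Delta_{r+1}^m\rangle$ is a symmetric prime. Its radical is $\langle\Delta_{r+1}\rangle=\fP(1,\ldots,1)$, so by the classification $\mathfrak a$ has no finite part. The substitution $X_i\mapsto X_1$, for all $i>r+1$, sends each generator $\Delta(S)^m$ to $0$ or to $\pm\Delta_{r+1}^m$. Hence
\[
\mathfrak a\cap R_{r+1}=\Delta_{r+1}^mR_{r+1}.
\]
This ideal contains no non-zero polynomial in fewer than $r+1$ variables. By Theorem~\ref{thm:alt}, it is generated by alternating polynomials in $X_1,\ldots,X_{r+1}$. One of them has a non-zero homogeneous component of degree $\deg\Delta_{r+1}^m$. This component is alternating and is a scalar multiple of $\Delta_{r+1}^m$, so $m$ is odd.
\end{proof}

\section{Concluding comments and open questions}

We have found generators for all symmetric primes without finite parts. For unconstrained values they are given in closed form when the weights are equal or at most $2$, and for equal weights we have also computed all Betti numbers. In the remaining cases the generators are given through the ideals $J_1,\ldots,J_N$. By Remark~\ref{rem:crl}, making these explicit in general is at least as hard as finding the equations of coincident root loci.

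Our method does not apply to primes with finite parts. The proof of Proposition~\ref{prop:split} substitutes the roots of a divisor of $q$ for arbitrarily many variables, and a finite part forbids this. It is natural to expect products of Vandermonde determinants to appear. If the finite parts have total size $s$ and the infinite parts have total weight $N$, is the prime always generated by polynomials in at most $(N+1)(s+1)$ variables? Theorem~\ref{thm:alt} gives a positive answer for $s=0$. It would also be interesting to find the characteristics in which Theorem~\ref{thm:odd} holds for given $r$ and $e$.

\end{document}
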